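# Two-dimensional scaling of fracture surfaces traced by a screened elastic line: exact exponents at any disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2D height-height correlation function is determined, up to constant factors, for a crack front with screened elastic interactions of order $1<\alpha\le2$ crossing a three-dimensional random medium. The dependence of the disorder on the crack height is kept in full and may be arbitrarily strong. Family–Vicsek scaling is proved in the transient and steady regimes, for all moments, with roughness, growth and dynamic exponents $(\alpha-1)/2$, $(\alpha-1)/2\alpha$ and $\alpha$. In this class of models, no choice of screening gives the exponents measured on glass and aluminum alloy.

---

Fracture surfaces are self-affine over wide ranges of scales [1,2]. Ponson, Bonamy and Bouchaud [3] found that this scaling is anisotropic. With $x$ along the propagation and $z$ along the front, their data for silica glass and an aluminum alloy follow the Family–Vicsek form [4]

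$$\Delta h(\Delta z,\Delta x)=\Delta x^{\beta}\,\mathcal F(\Delta z/\Delta x^{1/z_d}),\qquad \mathcal F(u)\sim\begin{cases}1&u\ll1\\ u^{\zeta}&u\gg1,\end{cases}\tag{1}$$

with $\zeta\simeq0.75$, $\beta\simeq0.6$ and $z_d\simeq1.25$. They read Eq. (1) as the signature of an elastic line moving through random obstacles [5,6], and pointed to a screening of the elastic interactions as the open issue.

The deflecting force felt by such a line is a three-dimensional field $\eta(x,z,h)$, which makes the problem nonlinear. Analytical treatments simplify it in one of two ways. (i) The dependence on $h$ is dropped. The equation is then linear, and unscreened elasticity gives logarithmic roughness [6], as later found in experiments on phase-separated glasses [7] and in simulations [8]. (ii) The field is replaced by $\eta_q(z,h)+\eta_t(z,x)$, whose first term never decorrelates along $x$. With this choice, Bonamy *et al.* [9] argued that a kernel $|q|^\alpha$, screened by damage to $\alpha\simeq1.5$–$1.7$, accounts for the exponents of Ref. [3].

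Renormalization arguments for moving interfaces [10] suggest that the linear, Edwards–Wilkinson exponents [11] should prevail when the disorder is renewed along $x$, but they do not prove it. The closest rigorous work known to us is by Chatterjee [12]. For order-preserving growth with height-independent noise, it bounds the variance by $Ct$, and by $Ct/\log t$ in several models. Such bounds do not fix the exponents or control the steady regime, which is the regime measured in Ref. [3].

Here we treat the nonlinear problem without either simplification. We derive Eq. (1) as a two-sided bound, with exact exponents, for screened kernels and disorder of any strength. No new measurement is reported.

***Theoretical setup. –*** The front is discretized at the grain size, $z\in\mathbb Z$, and the material is divided into layers $n\le x<n+1$. In layer $n$ the height obeys

$$\partial_xh(x,z)=f(x,z)+\eta_{n,z}\big(x-n,\;h(x,z),\;f(x,z)\big),\qquad h(0,\cdot)=0,\tag{2}$$

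$$f=-Lh,\qquad (Lh)(z)=\sum_yJ(y)\,[h(z)-h(z+y)].$$

For $J\propto y^{-2}$ and $\eta$ independent of $f$, this is a lattice form of the path equation given by the criterion of local symmetry [9,13]. The dependence on $f$ allows a nonlinear deflection law. The amplitudes of $J$ and $\eta$ are arbitrary, so a unit layer thickness is no restriction: the grains may be as elongated along $x$ as one wishes.

The kernel is even, nonnegative and summable, with $J(0)=0$ and $J(1)>0$. The symbol of $L$ is $\hat L(q)=\sum_yJ(y)(1-\cos qy)$. We call $J$ *screened of order* $\alpha$ in two cases:

- $1<\alpha<2$ and $|y|^{1+\alpha}J(y)\to J_\infty>0$;
- $\alpha=2$ and $\sum y^2J(y)<\infty$, which includes all short-range kernels.

The random functions $\eta_{n,z}(\tau,u,f)$ are independent and identically distributed, and satisfy the following conditions.

**(H1)** Their law is invariant under translations of $u$ and under the mode I reflection $\eta(\tau,u,f)\to-\eta(\tau,-u,-f)$.

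**(H2)** They are continuous in $\tau$, and $|\eta|\le M$. Their first and second derivatives in $(u,f)$ are bounded by a deterministic constant, and $1+\partial_f\eta\ge\mu>0$.

**(H3)** A Poincaré inequality holds: $\mathrm{Var}\,\Psi(\eta)\le\sigma^2\,\mathbb E|D\Psi|^2$ for Lipschitz $\Psi$, where $|D\Psi|$ is the local Lipschitz constant in the supremum norm.

**(H4)** $\eta=\xi+\tilde\eta$, where the random constant $\xi$ is independent of $\tilde\eta$. It has a compactly supported $C^1$ density $\varrho$ with $I=\int\varrho'^2/\varrho<\infty$.

No smallness is assumed, and (H4) is used only for the lower bound. A standard example is a column of bumps of any amplitude and spacing,

$$\eta=\xi+\sum_j\gamma_j\,\varphi(u/u_0-j-v).$$

Here $\varphi$ is smooth, even and compactly supported, the $\gamma_j$ are uniform on a symmetric interval, $v$ is uniform on $[0,1]$, and $\xi$ has a $\cos^2$ density. Each of these independent variables satisfies a Poincaré inequality, and $\sum_j|\partial\Psi/\partial\gamma_j|\le C|D\Psi|$, which gives (H3).

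We write $h_t=h(t,\cdot)$ for integer $t$, and $\|X\|_s=(\mathbb E|X|^s)^{1/s}$. Positive constants $c,C$ depend only on $J$, the disorder law and $s$.

***Theoretical results. –*** The main result concerns two points of the surface, the later of which lies at distance $T$ from the notch.

**Theorem 1.** *Let $J$ be screened of order $\alpha\in(1,2]$ and assume* (H1)–(H4). *Set*

$$\zeta=\frac{\alpha-1}2,\qquad\beta=\frac{\alpha-1}{2\alpha},\qquad z_d=\alpha.\tag{3}$$

*For every $s\ge1$ there are $c,C,\rho_0$ such that*

$$c\,\min(\rho,T^{1/\alpha})^\zeta\le\|h_T(\Delta z)-h_{T-\Delta x}(0)\|_s\le C\min(\rho,T^{1/\alpha})^\zeta\tag{4}$$

*for all integers $T\ge1$, $0\le\Delta x\le T$ and $\Delta z$ with $\rho:=|\Delta z|+\Delta x^{1/\alpha}\ge\rho_0$.*

Take $s=2$. Far from the notch, Eq. (4) reads $\Delta h\asymp|\Delta z|^\zeta+\Delta x^\beta$, which is Eq. (1) up to constant factors. For $\Delta x=0$ it gives the transient law $\Delta h\asymp T^\beta\min(1,|\Delta z|/T^{1/z_d})^\zeta$. Table I compares the exponents with the measured ones.

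A bound on the growth holds even when the screening follows no power law.

**Theorem 2.** *For any kernel $J$ as above, screened or not, and under* (H1)–(H3),

$$\|h_T(z)\|_s\le C\,G(T)^{1/2}\le C'\,T^{1/4},\qquad G(k)=\int_{-\pi}^{\pi}\frac{k}{1+k\hat L(q)}\frac{dq}{2\pi}.$$

The second inequality follows from $\hat L\ge2J(1)(1-\cos q)$. For a kernel screened of order $\alpha$ one has $\hat L\ge c|q|^\alpha$, hence $G(k)\le Ck^{2\beta}$.

| | $\zeta$ | $\beta$ | $z_d$ |
|---|---|---|---|
| silica glass [3] | $0.77\pm0.03$ | $0.61\pm0.04$ | $1.30\pm0.15$ |
| aluminum alloy [3] | $0.75\pm0.03$ | $0.58\pm0.03$ | $1.26\pm0.07$ |
| $\alpha=5/4$ | $1/8$ | $1/10$ | $5/4$ |
| $\alpha=3/2$ | $1/4$ | $1/6$ | $3/2$ |
| $\alpha=2$ | $1/2$ | $1/4$ | $2$ |

TABLE I. Measured exponents, and exponents given by Theorem 1.

***Response of the front. –*** The proofs start from two familiar properties of elastic lines, the no-passing rule [14] and the statistical tilt symmetry [15].

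Within a layer, an infinitesimal perturbation $v$ obeys

$$\partial_\tau v=-mLv+(\partial_u\eta)\,v,\qquad m=1+\partial_f\eta\in[\mu,C].$$

The generator has a bounded diagonal, and off-diagonal entries between $\mu J$ and $CJ$. Viewing $J$ as a convolution matrix, the propagator therefore satisfies, entry by entry,

$$c\,e^{\mu(\tau-\tau')J}\le U(\tau,\tau')\le Ce^{CJ}.$$

Set

$$U=U(1,0),\qquad A=\int_0^1U(1,\tau)\,m(\tau)\,d\tau,\qquad B=\int_0^1U(1,\tau)\,d\tau.$$

There are $\lambda>0$ and a deterministic convolution kernel $K=Ce^{CJ}$, of total mass $\Lambda$, such that entry by entry

$$c\,e^{\mu J}\le U\le K,\qquad\lambda\,\mathrm{Id}\le A,B\le K.\tag{5}$$

For a bounded initial front $h$, define

$$\Phi_k^z(h)=\mathbb E[h_k(z)\mid h_0=h],\qquad p_k^z[h]=\nabla\Phi_k^z(h).$$

By Eq. (5), $p_k^z$ is dominated by $K^{*k}(\cdot-z)$. This justifies differentiating under expectations. The vector $p_k^z$ is an averaged analogue of the backward walk of Ref. [12]. Averaging is needed here because the rows of $U$ do not sum to one.

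**Lemma 1.** *With $p'=p_k^z[h_1]$,*

$$p_{k+1}^z[h]=\mathbb E[U^{\mathsf T}p']=\mathbb E[p'-LA^{\mathsf T}p'].\tag{6}$$

*Consequently $p_k^z[h]$ is a probability vector, it is bounded below by row $z$ of $(c\,e^{\mu J})^k$, and*

$$p_k^z=\delta_z-Lr_k^z,\qquad r_k^z=\sum_{j=1}^k\mathbb E\big[A_j^{\mathsf T}p_{k-j}^z[h_j]\big]\ge0,\qquad\lambda k\le\sum_yr_k^z(y)\le\Lambda k.\tag{7}$$

*Here $A_j$ is the matrix $A$ of the $j$th layer.*

*Proof.* We have $\Phi_{k+1}^z(h)=\mathbb E\,\Phi_k^z(h_1)$. Differentiating at fixed disorder gives the first form of Eq. (6).

For the second form, change $h$ to $h+\epsilon\,\delta h$, and translate the disorder of each column $y$ vertically by $\epsilon\,\delta h(y)$. By (H1) and independence, its law is unchanged. In the equation for the displacement $h(\tau,\cdot)-h(0,\cdot)$, the perturbation now enters only through an extra force $-\epsilon L\,\delta h$. Hence $\delta h_1=(\mathrm{Id}-AL)\,\delta h$, which gives the second form.

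The first form preserves positivity and the second preserves total mass. Iterating them proves the remaining claims. ∎

Suppose now that $J$ is screened. If $g'$ and $g''$ are bounded, the second differences of $g$ at step $u$ are at most $C\min(u^2,|u|)$. Summing against $J$ gives

$$\big|L[g(\cdot/R)]\big|\le CR^{-\alpha}\qquad(R\ge1).\tag{8}$$

Pair Eq. (7) with $g((\cdot-z)/R)$, where $g(y)=\sqrt{1+y^2}-1$. The result is at most $Ck/R^\alpha$. Therefore, uniformly in $h$,

$$\sum_{|y-z|>R}p_k^z(y)\le\frac{Ck}{R^\alpha},\qquad\sum_y|y-z|\,p_k^z(y)\le Ck^{1/\alpha}.\tag{9}$$

The kernel $K$ is a multiple of $e^{-CL}\delta_0=\delta_0-L\int_0^Ce^{-\tau L}\delta_0\,d\tau$, so its tail is $O(R^{-\alpha})$ by the same argument. The tail bound in Eq. (9) thus also holds for $A^{\mathsf T}p_i^z$ and $B^{\mathsf T}p_i^z$ when $i<k$. In particular $r_k^z$ has mass at most $Ck^2/R^\alpha$ beyond distance $R$.

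Finally, the reflection in (H1) gives $\Phi_k^z(0)=0$. Hence

$$\Phi_k^z(h)=\sum_yP(y)\,h(y),\qquad P=\int_0^1p_k^z[\theta h]\,d\theta.\tag{10}$$

The probability vector $P$ depends on $h$. It inherits the representation $P=\delta_z-Lr$ and all the bounds above, which do not depend on $h$.

***Growth of the roughness. –*** The next lemma holds for any kernel. Its case $h=0$ is Theorem 2.

**Lemma 2.** *For every bounded initial front $h$ and every $k\ge1$,*

$$\|h_k(z)-\Phi_k^z(h)\|_s\le C\,G(k)^{1/2}.$$

*Proof.* We show that the variance produced by a layer is controlled by the spreading of $p$ across that layer. The spreading is measured with the potential kernel, as in the analysis of linear random averaging processes [16]:

$$a(y)=\int_{-\pi}^{\pi}\frac{1-\cos qy}{\hat L(q)}\frac{dq}{2\pi},\qquad W(p)=\sum_{y,y'}p(y)\,p(y')\,a(y-y').$$

We have $-La=\delta_0$, $\sum_yJ(y)a(y)=1$, and $\sqrt a$ is subadditive. Thus $a$ is summable against every $K^{*k}$, and the sums below converge absolutely.

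Use the notation of Lemma 1, and put $p=p_{k+1}^z[h]$, $\bar p=\mathbb Ep'$ and $\bar r=\mathbb E[A^{\mathsf T}p']$. Then $p=\bar p-L\bar r$ and $\bar r\ge\lambda\bar p$. Since $p\ge0$,

$$W(p)-W(\bar p)=\langle-L\bar r,\,a*(p+\bar p)\rangle=\langle\bar r,\,p+\bar p\rangle\ge\lambda|\bar p|^2,$$

where $|\cdot|$ is the $\ell^2$ norm. For a vector $d$ of zero sum, $W(d)=-\int|\hat d|^2/\hat L\;dq/2\pi$. Hence

$$W(\bar p)-\mathbb EW(p')=-\mathbb EW(p'-\bar p)\ge\frac{\mathbb E|p'-\bar p|^2}{\max\hat L}.$$

Adding the two inequalities gives $W(p)-\mathbb EW(p')\ge c\,\mathbb E|p'|^2$.

As a function of the disorder in column $y$ of the first layer, $\Phi_k^z(h_1)$ has local Lipschitz constant at most $(B^{\mathsf T}p')(y)$. The Efron–Stein inequality, (H3) and Eq. (5) then give

$$\mathrm{Var}\,\Phi_k^z(h_1)\le\sigma^2\Lambda^2\,\mathbb E|p'|^2\le C\,\big[W(p)-\mathbb EW(p')\big].$$

Apply this to each increment of the martingale $S_j=\Phi_{k-j}^z(h_j)$. The right-hand sides telescope, and $W(\delta_z)=0$. With $\mathcal A_j$ the $\sigma$-field of the first $j$ layers, we obtain

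$$\mathbb E[(S_k-S_j)^2\mid\mathcal A_j]\le C\,W(p_{k-j}^z[h_j]).\tag{11}$$

To bound $W$, let $a_k$ be defined like $a$, with $\hat L(1+k\hat L)$ in the denominator. Then $0\le a-a_k\le2G(k)$ and $|La_k|\le G(k)/k$. By Eq. (7), for $i\le k$,

$$\sum_yp_i^z(y)\,a(y-z)\le(\Lambda+2)\,G(k).$$

Subadditivity of $\sqrt a$ now gives $W(p_i^z)\le4(\Lambda+2)G(k)$.

Moreover, $h_j$ is within $M$ of $e^{-L}h_{j-1}$ in the supremum norm, and $\Phi$ is 1-Lipschitz in that norm. So $|S_j-S_{j-1}|\le2M$.

The martingale John–Nirenberg inequality [17] states that if $\mathbb E[(S_k-S_{j-1})^2\mid\mathcal A_j]\le b^2$ for all $1\le j\le k$, then $\|S_k-S_0\|_s\le C_sb$. By Eq. (11) it applies with $b^2=CG(k)$. ∎

***Steady regime. –*** From now on $J$ is screened. Lemma 2 gives the upper bound $CT^\beta$ in Eq. (4). We still need the bound $C\rho^\zeta$, uniformly in $T$.

To get it, we trace the two heights back through Eq. (10) and show that their two ancestors tend to merge. The use of a concave function of their distance is borrowed from the Ishii–Lions method for Hölder estimates [18]. Put $\gamma=3\zeta/2$, so that $\gamma<\alpha-1\le1$.

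**Lemma 3.** *There are $\varepsilon,c_1\in(0,1)$ and $b>0$ with the following property. Set $k_m=\lceil\varepsilon2^{m\alpha}\rceil$, $\omega(0)=0$, and $\omega(R)=b+R^\gamma$ for $R\ge1$. Suppose that $2^m\le R=|z-z'|<2^{m+1}$ and $k_m\le k<2k_m$. Then the vectors $P,P'$ of Eq.* (10) *for $z,z'$ satisfy*

$$\sum_{y,y'}P(y)P'(y')\,\omega(|y-y'|)\le(1-c_1)\,\omega(R).$$

*Proof.* Introduce the continuum operator

$$\mathcal Lg(y)=J_\infty\int_0^\infty\frac{g(y+u)+g(y-u)-2g(y)}{u^{1+\alpha}}\,du\qquad(\alpha<2),$$

and $\mathcal Lg=\tfrac12\big(\sum_yy^2J(y)\big)g''$ for $\alpha=2$. If $g',g'',g'''$ are bounded, then $-R^\alpha L[g(\cdot/R)](Ry)\to\mathcal Lg(y)$ uniformly in $y$ as $R\to\infty$. This is convergence of Riemann sums for $\alpha<2$, and Taylor's formula for $\alpha=2$.

The fundamental solution $|y|^{\alpha-1}$ is annihilated by $\mathcal L$ away from the origin [19]. The function $|y|^\gamma$ is a strictly concave function of it, so $\mathcal L|y|^\gamma<0$ at $y=\pm1$.

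Smooth $|y|^\gamma$ from above in a small neighborhood of the origin. This gives an even function $g\ge|y|^\gamma$ with $g(1)=1$ and $\mathcal Lg(1)<0$. Let $g_R=R^\gamma g(\cdot/R)$. By continuity there are $c_0,\delta>0$ such that, for large $R$,

$$-Lg_R(y)\le-c_0R^{\gamma-\alpha}\quad\text{when }\big||y|-R\big|\le\delta R.$$

By Eq. (8), $|Lg_R|\le CR^{\gamma-\alpha}$ everywhere.

Write $P=\delta_z-Lr$ and $P'=\delta_{z'}-Lr'$. Summation by parts gives

$$\sum_{y,y'}P(y)P'(y')\,g_R(y-y')=R^\gamma+\sum_{y,y'}\pi(y,y')\,(-Lg_R)(y-y'),$$

where $\pi=r\otimes\delta_{z'}+P\otimes r'$. The positive measure $\pi$ has mass at least $2\lambda k$. By the tail bounds, at most $Ck^2/R^\alpha$ of this mass lies outside $\{\,||y-y'|-R|\le\delta R\,\}$. The right-hand side is therefore at most

$$R^\gamma\Big[1-\frac k{R^\alpha}\Big(2\lambda c_0-C\frac k{R^\alpha}\Big)\Big].$$

For large $R$ we have $\varepsilon/4\le k/R^\alpha\le4\varepsilon$. Choose $\varepsilon$ small and then $R_*$ large. The last expression is then at most $(1-c_2)R^\gamma$ for $R\ge R_*$. For these $R$ the lemma follows, for any $b$, with contraction factor $1-c_2/(1+b)$.

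For $R<R_*$, the integer $k$ is bounded. All entries of $e^{\mu J}$ are positive, so Lemma 1 gives $\sum_yP(y)P'(y)\ge c_3>0$. Also $\sum PP'|y-y'|^\gamma\le C_3$ by Eq. (9). With $b=2C_3/c_3$, the sum in the lemma is at most $(1-c_3)b+C_3=(1-c_3/2)b$. ∎

*Proof of the upper bound in Theorem 1.* It suffices to treat $s\ge8/\zeta$. Measure the distance between $(t,y)$ and $(t',y')$ by $d=|y-y'|+|t-t'|^{1/\alpha}$. Let $D$ be the smallest constant such that

$$\|h_t(y)-h_{t'}(y')\|_s\le D\,d^\zeta\qquad\text{for all }y,y'\text{ and all }0\le t,t'\le T.$$

It is finite because $|h|\le MT$. We bound $D$ independently of $T$ in three steps.

*(a) Fluctuations in a box.* A box $Q$ of level $m\ge0$ is specified by a multiple $t_Q\ge0$ of $k_m$ and an integer $i$. It consists of the points with

$$t_Q\le t\le\min(t_Q+2k_m,T),\qquad i2^m\le y<(i+1)2^m.$$

On $Q$ set

$$V_Q(t,y)=h_t(y)-\Phi_{t-t_Q}^y(h_{t_Q})=h_t(y)-\mathbb E[h_t(y)\mid\mathcal A_{t_Q}].$$

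Lemma 2 gives $\|V_Q(t,y)\|_s\le C2^{m\zeta}$. Conditional expectation contracts $L^s$, so the increments of $V_Q$ have norm at most $2Dd^\zeta$.

For each $j\ge0$, the box has a net of mesh $2^{m-j}$ with at most $C2^{j(1+\alpha)}\le C8^j$ points. The $L^s$ norm of a maximum of $N$ variables is at most $N^{1/s}$ times their largest norm. Chaining through these nets from any level $j_0$ gives

$$\big\|\max_Q|V_Q|\big\|_s\le C8^{j_0/s}2^{m\zeta}+CD\sum_{j>j_0}8^{j/s}2^{(m-j)\zeta}\le C2^{m\zeta}E_0,$$

where $E_0=2^{j_0\zeta/2}+D\,2^{-j_0\zeta/2}$. We used $3/s\le\zeta/2$.

*(b) All boxes at once.* By translation invariance in $z$, it is enough to consider two points $(t,z)$ and $(t-\Delta x,0)$, with $t\le T$, at distance $\rho\ge1$. Let $d_Q$ be the distance from $(t,0)$ to $Q$, and put

$$w_Q=\Big[\frac{\rho+2^m+d_Q}{2^m}\Big(1+\frac{2^m}\rho\Big)\Big]^{\zeta/2},\qquad Z=\sup_Q\frac{\max_Q|V_Q|}{2^{m\zeta}w_Q}.$$

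For $u\ge2^m$, at most $C(u/2^m)^3$ boxes of level $m$ have $d_Q\le u$. Since $s\zeta/2\ge4$,

$$\sum_Qw_Q^{-s}\le C\sum_{m\ge0}\Big(1+\frac\rho{2^m}\Big)^{-1}\Big(1+\frac{2^m}\rho\Big)^{-4}\le C.$$

Hence $\|Z\|_s\le CE_0$.

*(c) Tracing back.* By Eq. (10) and Lemma 2,

$$h_t(z)=V+\sum_yP(y)\,h_{t-\Delta x}(y),\qquad\|V\|_s\le C\rho^\zeta.$$

Now fix the disorder. We define an auxiliary Markov chain $(t_n,y_n,y_n')$, whose expectation is denoted by $\mathbf E$. It starts from $t_0=t-\Delta x$ and $y_0'=0$, with $y_0$ drawn from $P$.

The chain stops when $y_n=y_n'$ or $t_n=0$. In both cases $h_{t_n}(y_n)=h_{t_n}(y_n')$. Set $R_n=|y_n-y_n'|$ before stopping, and $R_n=0$ from then on.

If $2^m\le R_n<2^{m+1}$, let $t_{n+1}$ be the largest multiple of $k_m$ not exceeding $t_n-k_m$, or $0$ if $t_n<k_m$. Draw $y_{n+1}$ and $y_{n+1}'$ independently from the vectors (10) for the sites $y_n$ and $y_n'$, with $k=t_n-t_{n+1}$ and $h=h_{t_{n+1}}$.

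Let $Q_n,Q_n'$ be the boxes of level $m$, with base time $t_{n+1}$, that contain $(t_n,y_n)$ and $(t_n,y_n')$. Applying Eq. (10) at each step gives the exact identity

$$h_t(z)-h_{t-\Delta x}(0)=V+\mathbf E\sum_{n:R_n>0}\big[V_{Q_n}(t_n,y_n)-V_{Q_n'}(t_n,y_n')\big].\tag{12}$$

At each step, either Lemma 3 applies or the chain reaches time $0$ and stops. Hence, for every realization of the disorder,

$$\mathbf ER_n^\gamma\le C(1-c_1)^n\rho^\gamma.$$

Define

$$Y=\rho+|y_0|+\sum_{n:R_n>0}\big(R_n+|y_{n+1}-y_n|+|y_{n+1}'-y_n'|\big).$$

Since $(t_n-t_{n+1})^{1/\alpha}\le CR_n$, all visited points lie within $CY$ of $(t,0)$. By Eq. (9), each jump has conditional mean at most $CR_n$. The map $u\mapsto u^\gamma$ is concave and subadditive, so $\mathbf EY^\gamma\le C\rho^\gamma$.

The boxes used at step $n$ have $w_Q\le C(Y/R_n)^{\zeta/2}(Y/\rho)^{\zeta/2}$. The $n$th term of Eq. (12) is thus at most $CZ\rho^{-\zeta/2}R_n^{\zeta/2}Y^\zeta$ in absolute value. By Hölder's inequality,

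$$\mathbf E\big[R_n^{\zeta/2}Y^\zeta\big]\le(\mathbf ER_n^\gamma)^{1/3}(\mathbf EY^\gamma)^{2/3}\le C(1-c_1)^{n/3}\rho^{3\zeta/2}.$$

Summing over $n$, we find $|h_t(z)-h_{t-\Delta x}(0)|\le|V|+CZ\rho^\zeta$. Taking norms gives

$$D\le C\big(2^{j_0\zeta/2}+D\,2^{-j_0\zeta/2}\big),$$

with $C$ independent of $T$, $D$ and $j_0$. A large fixed $j_0$ absorbs the last term, so $D$ is bounded uniformly in $T$. ∎

***Lower bound. –*** Let $X=h_T(\Delta z)-h_{T-\Delta x}(0)$. The variables $-(\varrho'/\varrho)(\xi_{n,y})$ are orthogonal, with variance $I$. Integration by parts and Bessel's inequality give

$$\mathbb EX^2\ge I^{-1}\sum_{n,y}\Big(\mathbb E\frac{\partial X}{\partial\xi_{n,y}}\Big)^2.$$

For the layer $n=T-j$, the mean derivative is $g_j(y)-g_j'(y)$, where

$$g_j=\mathbb E\big[B^{\mathsf T}p_{j-1}^{\Delta z}[h_{T-j+1}]\big],\qquad g_j'=\mathbb E\big[B^{\mathsf T}p_{j-1-\Delta x}^{0}[h_{T-j+1}]\big].$$

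Here $B$ is the matrix of that layer, and $g_j'=0$ for $j\le\Delta x$.

The vector $g_j$ has mass at least $\lambda$. By the tail bounds, for a large fixed $C_0$, at least $3\lambda/4$ of it lies in the interval $|y-\Delta z|\le C_0j^{1/\alpha}$.

The vector $g_j'$ gives this interval mass at most $\lambda/4$ whenever $j\le\max(\Delta x,\varepsilon'|\Delta z|^\alpha)$, with $\varepsilon'$ small. Indeed, either $g_j'$ vanishes, or the interval lies at distance at least $|\Delta z|/2$ from the origin and the tail bound applies.

For all such $j\le T$, the Cauchy–Schwarz inequality gives $|g_j-g_j'|^2\ge cj^{-1/\alpha}$. When $\rho\ge\rho_0$, summing over $j$ yields

$$\mathbb EX^2\ge c\,\min(\rho^\alpha,T)^{1-1/\alpha}.$$

This is the lower bound in Eq. (4) for $s\ge2$. For $1\le s<2$ it follows from $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$ and the upper bound. Theorem 1 is proved. ∎

***Discussion. –*** Three conclusions follow for the lines described by Eq. (2).

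(i) The anisotropic scaling observed in Ref. [3] holds, up to constants, for screened elastic lines in three-dimensional disorder. Its exponents are universal: they depend on $\alpha$ alone, whatever the strength of the disorder, the elongation of the grains or the deflection law.

(ii) These exponents obey $\zeta\le1/2$, $\beta\le1/4$ and $z_d=1+2\zeta$. The measured values violate all three relations by far more than their error bars. Matching $z_d\simeq1.25$ would force $\zeta\simeq0.13$. The range $\alpha\simeq1.5$–$1.7$ proposed in Ref. [9] gives $\zeta\simeq0.25$–$0.35$, not $0.75$. By Theorem 2, no other nonnegative kernel makes the roughness grow faster than $T^{1/4}$.

(iii) All moments scale with the same exponents. The multi-affinity reported on real fracture surfaces [20] is therefore absent from these models at large scales.

The scope of the results is limited in three ways. Equation (4) is a two-sided bound, and we do not prove convergence to a limiting function $\mathcal F$. Its constants depend on the disorder, so other apparent exponents may occur over a finite range of scales, for instance within very long grains, where the picture of Ref. [9] can apply. Finally, the theorems do not explain the measured exponents. They show that an asymptotic explanation needs something that Eq. (2) and (H1)–(H4) leave out, such as correlations between grains, heavy-tailed defects, nonlinear elasticity, memory of the crack path or damage ahead of the front.

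These results also bear on fractography. At large scales, Eq. (4) gives the exponent $\zeta$ along every direction except the propagation axis, where it gives $\beta<\zeta$. In these models that axis can thus be identified however strong the disorder is. The relation $z_d=1+2\zeta$ then provides a test of the screened-line description that involves no fitting parameter.

---

**References**

[1] B. B. Mandelbrot, D. E. Passoja and A. J. Paullay, Nature **308**, 721 (1984).

[2] E. Bouchaud, J. Phys. Condens. Matter **9**, 4319 (1997).

[3] L. Ponson, D. Bonamy and E. Bouchaud, Phys. Rev. Lett. **96**, 035506 (2006).

[4] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[5] J.-P. Bouchaud, E. Bouchaud, G. Lapasset and J. Planès, Phys. Rev. Lett. **71**, 2240 (1993).

[6] S. Ramanathan, D. Ertaş and D. S. Fisher, Phys. Rev. Lett. **79**, 873 (1997).

[7] D. Dalmas, A. Lelarge and D. Vandembroucq, Phys. Rev. Lett. **101**, 255501 (2008).

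[8] J. Barés, M. Barlet, C. L. Rountree, L. Barbier and D. Bonamy, Front. Phys. **2**, 70 (2014).

[9] D. Bonamy, L. Ponson, S. Prades, E. Bouchaud and C. Guillot, Phys. Rev. Lett. **97**, 135504 (2006).

[10] P. Chauve, T. Giamarchi and P. Le Doussal, Phys. Rev. B **62**, 6241 (2000).

[11] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[12] S. Chatterjee, *Superconcentration in surface growth*, arXiv:2103.09199.

[13] H. Larralde and R. C. Ball, Europhys. Lett. **30**, 87 (1995).

[14] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[15] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[16] P. A. Ferrari and L. R. G. Fontes, Electron. J. Probab. **3**, no. 6 (1998).

[17] A. M. Garsia, *Martingale Inequalities* (Benjamin, Reading, 1973).

[18] H. Ishii and P.-L. Lions, J. Differential Equations **83**, 26 (1990).

[19] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, Berlin, 1972).

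[20] S. Vernède, L. Ponson and J.-P. Bouchaud, Phys. Rev. Lett. **114**, 215501 (2015).
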